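\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rloc}{R_{\mathrm{loc}}}
\newcommand{\Rmean}{R_{\mathrm{mean}}}

\title{An upper bound of 60 for the local and mean\\ Ramsey numbers of the triangle with four colors per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tatarevic recently proved $R(3,3,3,3)\le60$. We show that $K_{60}$ still contains a monochromatic triangle when any number of colors is allowed, provided that the vertices see at most four colors on average. In fact, the corresponding local and mean Ramsey numbers both equal $R(3,3,3,3)$. This follows from a sharp bound, proved without a computer: such a coloring with no monochromatic triangle and more than four colors in total has at most 50 vertices. We do not lower the bound on $R(3,3,3,3)$ itself.
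\end{abstract}

\section{Introduction}\label{sec:intro}
An edge coloring of a complete graph is \emph{good} if no triangle is monochromatic, and $R(3,3,3,3)$ is the least $n$ for which $K_n$ has no good four-coloring. Chung~\cite{Chung} proved $R(3,3,3,3)\ge51$. Tatarevic~\cite{Tatarevic} recently lowered the upper bound of 62, due to Fettes, Kramer and Radziszowski~\cite{FKR}, to
\begin{equation}\label{eq:sixty}
R(3,3,3,3)\le60.
\end{equation}

A vertex $v$ \emph{sees} the colors of its edges, and $s(v)$ denotes their number. A coloring is \emph{$k$-local} if $s(v)\le k$ for every $v$, and \emph{$k$-mean} if the average of $s(v)$ is at most $k$. Neither condition limits the total number of colors. Let $\Rloc(k)$ and $\Rmean(k)$ be the least $n$ for which $K_n$ has no good $k$-local coloring and no good $k$-mean coloring, respectively. Then $R(3,3,3,3)\le\Rloc(4)\le\Rmean(4)$.

Gy\'arf\'as, Lehel, Schelp and Tuza~\cite{GLST} introduced local Ramsey numbers and showed that, for complete graphs and $k=2$, they equal the ordinary ones. For connected graphs and general $k$, Truszczy\'nski and Tuza~\cite{TT} compared the two up to a factor depending on $k$. Mean and local Ramsey numbers of complete graphs agree, as shown by Caro and Tuza~\cite{CT} for $k=2$ and by Schelp~\cite{Schelp} for all $k$. The neighborhood argument of Greenwood and Gleason~\cite{GG} gives $\Rloc(3)=R(3,3,3)=17$ and $\Rloc(4)\le66$, and we know of no better earlier bound on $\Rloc(4)$. We strengthen~\eqref{eq:sixty} as follows.

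\begin{theorem}\label{thm:main}
Every $4$-mean coloring of the edges of $K_{60}$ contains a monochromatic triangle. Moreover,
\[
\Rmean(4)=\Rloc(4)=R(3,3,3,3)\le60.
\]
\end{theorem}

We do not decide whether $K_{59}$ has a good four-coloring, so the range $51\le R(3,3,3,3)\le60$ is unchanged. The inequality in Theorem~\ref{thm:main} is~\eqref{eq:sixty}. Our contribution is the equality with $R(3,3,3,3)$, which holds wherever in that range the true value lies. It comes from the following exact result.

\begin{theorem}\label{thm:fifty}
If a good $4$-mean coloring of $K_n$ uses more than four colors, then $n\le50$. Good $4$-local colorings of $K_{50}$ with more than four colors exist, and each of them arises from a good four-coloring by giving one edge a new color.
\end{theorem}

\subsection{Proof roadmap}\label{sec:roadmap}
Given a good $4$-local coloring, we assign to each vertex a \emph{palette} of four colors that includes those it sees. Vertices with equal palettes form a \emph{block}. If more than four colors occur, there are at least two blocks, and we must deduce $n\le50$.

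Two observations drive the proof. First, a color neighborhood with at least 13 vertices lies in one block. When $n\ge50$, every vertex has such a neighborhood. Second, for any set $Z$, at most 16 vertices outside $Z$ can have a whole color neighborhood inside $Z$, because these vertices see at most three colors each among themselves. Both facts are proved in Section~\ref{sec:prelim}.

We then split according to the size of the largest block. If it has at least 31 vertices, it contains so many neighborhoods of outside vertices that few such vertices can exist. For $n\ge50$, only a block of 48 with two vertices outside survives (Section~\ref{sec:dominant}). If all blocks have at most 30 vertices, at least two of them contain neighborhoods of size 13 or more. We show that these blocks have at least 21 vertices each, and then find two disjoint such neighborhoods whose union carries only three colors. This contradicts $R(3,3,3)=17$ (Section~\ref{sec:nodominant}).

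A substitution argument passes from local to mean colorings. Chung's coloring shows that 50 is attained (Section~\ref{sec:example}). Section~\ref{sec:consequences} gives three consequences, one of which shows how far the averaging hypothesis can be relaxed before the statement becomes equivalent to $R(3,3,3,3)\le59$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Palettes, blocks and captured colors}\label{sec:palettes}
We write $c(uv)$ for the color of $uv$ and $N_i(v)=\{u\ne v:c(uv)=i\}$.

\begin{definition}\label{def:system}
A \emph{$k$-system} is a good coloring $c$ of the complete graph on a finite set $V$, together with a \emph{palette} $L(v)$ of exactly $k$ colors for each $v\in V$, such that $c(uv)\in L(u)\cap L(v)$ for every edge. The \emph{neighborhoods} of $v$ are the $k$ sets $N_i(v)$ with $i\in L(v)$, some of which may be empty. A \emph{block} is a maximal set $C$ of vertices with a common palette, which we denote by $L(C)$. The system is \emph{mixed} if it has at least two blocks.
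\end{definition}

A good $k$-local coloring becomes a $k$-system when we pad the set of colors seen at each vertex to size $k$. If it uses more than $k$ colors, the system is mixed. A vertex outside a block $C$ is joined to $C$ in at most $k-1$ colors, since its palette differs from $L(C)$.

In a $k$-system, a neighborhood $N_i(v)$ spans no edge of color $i$. Removing $i$ from its palettes makes it a $(k-1)$-system, whose blocks are its nonempty intersections with the original blocks. A $0$-system has at most one vertex, so the usual induction~\cite{GG} shows that
\begin{equation}\label{eq:small}
\text{a $1$-, $2$- or $3$-system has at most $2$, $5$ or $16$ vertices, respectively.}
\end{equation}
In particular, these bounds hold for sets whose edges carry at most one, two or three colors in total.

\begin{definition}\label{def:capture}
A set $Z\subseteq V$ \emph{captures} the color $i$ at a vertex $w\notin Z$ if $i\in L(w)$ and $N_i(w)\subseteq Z$.
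\end{definition}

\begin{lemma}[Capture]\label{lem:capture}
Let $Z$ and $W$ be disjoint sets in a $k$-system. If $Z$ captures at least $j$ colors at every vertex of $W$, then removing $j$ captured colors from each palette makes $W$ a $(k-j)$-system.
\end{lemma}
\begin{proof}
A color captured at $w$ appears on no edge from $w$ to $W$.
\end{proof}

\subsection{Two and three colors per vertex}\label{sec:smallsystems}

\begin{lemma}[Mixed $2$-systems]\label{lem:two}
In a mixed $2$-system, every block has at most two vertices and $|V|\le4$. If $|V|=4$, there are two blocks of size two.
\end{lemma}
\begin{proof}
A vertex outside a block $C$ is joined to $C$ in a single color. So $C$ lies in one neighborhood, and $|C|\le2$ by~\eqref{eq:small}. Suppose $x,y,z$ lie in three different blocks and $v$ is a fourth vertex. Two of them, say $x$ and $y$, lie in the same $N_i(v)$. Then $L(x)=L(y)=\{i,c(xy)\}$, a contradiction. Hence there are only two blocks when $|V|\ge4$, and the remaining claims follow.
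\end{proof}

Tatarevic~\cite[Section 5.1]{Tatarevic} shows that every color of a good three-coloring on 15 or 16 vertices is connected, and uses this to propagate information through a neighborhood. Part (c) below plays the same role here, and it applies from 13 vertices on.

\begin{lemma}[Mixed $3$-systems]\label{lem:three}
Let $C$ be a block of a mixed $3$-system. Then
\begin{enumerate}
\item[(a)] $|C|\le10$;
\item[(b)] if $|C|\ge8$, then $|V\setminus C|\le2$;
\item[(c)] $|V|\le12$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $w\notin C$, at most two neighborhoods of $w$ meet $C$, and each has at most five vertices. This gives (a).

By Lemma~\ref{lem:two}, a neighborhood with at least three vertices in $C$ lies inside $C$. If $|C|\ge8$, every $w\notin C$ has two such neighborhoods. Lemma~\ref{lem:capture} then makes $V\setminus C$ a $1$-system, which gives (b). If $5\le|C|\le7$, every $w\notin C$ has at least one such neighborhood, so $V\setminus C$ is a $2$-system and has at most five vertices. Thus (c) holds whenever some block has at least five vertices.

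Suppose all blocks have at most four vertices. A neighborhood either lies in a block or is a mixed $2$-system, so it has at most four vertices. Hence $|V|\le13$. If $|V|=13$, every neighborhood has exactly four vertices, and by Lemma~\ref{lem:two} it meets $C$ in an even number of them. Summing over the neighborhoods of a vertex in $C$ shows that $|C|-1$ is even. Doing the same at a vertex outside $C$ shows that $|C|$ is even. This contradiction proves (c).
\end{proof}

We call a neighborhood in a $4$-system \emph{large} if it has at least 13 vertices. Applying Lemma~\ref{lem:three} to neighborhoods gives the following rules.

\begin{lemma}[Neighborhoods and blocks]\label{lem:rules}
Let $N$ be a neighborhood and $C$ a block in a $4$-system.
\begin{enumerate}
\item[(a)] If $|N\cap C|\ge11$, then $N\subseteq C$.
\item[(b)] If $|N\cap C|\ge8$, then $|N\setminus C|\le2$.
\item[(c)] If $N$ is large, then it lies in one block.
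\end{enumerate}
\end{lemma}
\begin{proof}
All three claims are clear if $N$ lies in one block. Otherwise, $N$ is a mixed $3$-system, and $N\cap C$ is empty or one of its blocks.
\end{proof}

\subsection{The two branches}\label{sec:branches}
We call a block \emph{dominant} if it has at least 31 vertices. Sections~\ref{sec:dominant}, \ref{sec:nodominant} and~\ref{sec:example} prove the next three propositions, in this order.

\begin{proposition}[A dominant block]\label{prop:dominant}
A mixed $4$-system with at least $50$ vertices and a dominant block has exactly $50$ vertices. Its coloring arises from a good four-coloring by giving one edge a new color.
\end{proposition}

\begin{proposition}[No dominant block]\label{prop:nodominant}
There is no $4$-system on $50$ or $51$ vertices without a dominant block.
\end{proposition}

\begin{proposition}[The extremal example]\label{prop:example}
The graph $K_{50}$ has a good four-coloring, and a good $4$-local coloring with five colors.
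\end{proposition}

\begin{lemma}[Mixed $4$-systems]\label{lem:four}
Assuming Propositions~\ref{prop:dominant} and~\ref{prop:nodominant}, the following hold.
\begin{enumerate}
\item[(a)] A mixed $4$-system has at most $50$ vertices.
\item[(b)] If a good coloring of $K_n$ has a vertex that sees at most three colors, then $\sum_v s(v)\ge5n-50$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), a larger mixed system restricts to a mixed system on 51 vertices, as we may keep two vertices from different blocks. The two propositions exclude this restriction.

For (b), let $U=\{v:s(v)\le4\}$ and delete all other vertices. We replace each $v\in U$ by its own copy $Q_v$ of the set of binary strings of length $4-s(v)$, where $s$ refers to the original coloring. We introduce $4-s(v)$ new colors for $v$ alone, one for each coordinate, and color an edge inside $Q_v$ by the first coordinate in which its ends differ. Edges between $Q_u$ and $Q_v$ receive the color $c(uv)$. This coloring is good. It becomes a $4$-system when the palette on $Q_v$ consists of the colors originally seen by $v$ and the new colors for $v$.

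By hypothesis, some vertex of $U$ has received a new color. So the system is mixed unless $|U|=1$, in which case it has at most 16 vertices. By (a) and $2^j\ge j+1$,
\[
50\ \ge\ \sum_{v\in U}2^{4-s(v)}\ \ge\ \sum_{v\in U}\bigl(5-s(v)\bigr)\ \ge\ \sum_{v}\bigl(5-s(v)\bigr)\ =\ 5n-\sum_v s(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fifty} from the three propositions]
Consider a good $4$-mean coloring of $K_n$ with $n\ge51$. Since $\sum_v s(v)\le4n<5n-50$, Lemma~\ref{lem:four}(b) shows that every vertex sees at least four colors, and hence exactly four. By Lemma~\ref{lem:four}(a), all vertices see the same four colors. This proves the first claim.

Proposition~\ref{prop:example} gives the example on 50 vertices. Any good $4$-local coloring of $K_{50}$ with more than four colors gives a mixed $4$-system. It has a dominant block by Proposition~\ref{prop:nodominant}, so Proposition~\ref{prop:dominant} describes it.
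\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge R(3,3,3,3)$. Then $n\ge51$ by Proposition~\ref{prop:example}. By Theorem~\ref{thm:fifty}, a good $4$-mean coloring of $K_n$ would be a good four-coloring, which does not exist. Thus $\Rmean(4)\le R(3,3,3,3)$, and the three numbers are equal. By~\eqref{eq:sixty}, the argument applies to $n=60$.
\end{proof}

\section{Systems with a dominant block}\label{sec:dominant}
The larger a block is, the more colors it captures at each outside vertex.

\begin{proof}[Proof of Proposition~\ref{prop:dominant}]
Let $C$ be a dominant block and $W=V\setminus C$, which is nonempty. For each $w\in W$, at most three neighborhoods of $w$ meet $C$, and each has at most 16 vertices. So $|C|\le48$. By Lemma~\ref{lem:rules}(a), $C$ captures every color that joins $w$ to at least 11 vertices of $C$. We consider three ranges.

\smallskip
\noindent\emph{Case $31\le|C|\le36$.} Since $|C|>10+10+10$, the block captures a color at every $w\in W$. Removing one such color from each palette makes $W$ a $3$-system, and $|W|\ge50-36=14$. Fix $w\in W$. Its three neighborhoods in this $3$-system have at most five vertices each and at least 13 together, so each has at least three. By Lemma~\ref{lem:rules}(b), each of these three colors joins $w$ to at most seven vertices of $C$. The removed color joins $w$ to at most 16. As only three colors can join $w$ to $C$, we get $|C|\le16+7+7=30$, a contradiction.

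\smallskip
\noindent\emph{Case $37\le|C|\le42$.} Since $|C|>16+10+10$, the block captures at least two colors at every $w\in W$. Then $W$ is a $2$-system and $|V|\le42+5<50$, a contradiction.

\smallskip
\noindent\emph{Case $43\le|C|\le48$.} Since $|C|>16+16+10$, the block captures three colors of $L(C)$ at every $w\in W$. Then $W$ is a $1$-system and $|W|\le2$. As $|V|\ge50$, we must have $|C|=48$ and $W=\{w,w'\}$.

The edge $ww'$ has the fourth color of $L(w)$, which is not in $L(C)$ because $L(w)\ne L(C)$. Every other edge meets $C$ and has its color in $L(C)$. We recolor $ww'$ with the color in $L(C)\setminus L(w)$. No other edge at $w$ has this color, so the result is a good four-coloring, and the original coloring arises from it as claimed.
\end{proof}

\section{Excluding systems without a dominant block}\label{sec:nodominant}
Throughout this section, we suppose that a $4$-system has 50 or 51 vertices and that all its blocks have at most 30. Every vertex has a large neighborhood, since $49>4\cdot12$. By Lemma~\ref{lem:rules}(c), each large neighborhood lies in a block. We call a block a \emph{host} if it contains a large neighborhood of some vertex.

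\begin{lemma}\label{lem:twohosts}
There are at least two hosts.
\end{lemma}
\begin{proof}
The union of the hosts captures a color at every vertex outside it. By Lemma~\ref{lem:capture} and~\eqref{eq:small}, there are at most 16 such vertices. So the hosts cover at least 34 vertices, which one block cannot do.
\end{proof}

\subsection{Small hosts}\label{sec:smallhosts}

\begin{lemma}[Spreading]\label{lem:spread}
Let $B$ be a block with $|B|\le20$ that contains a large neighborhood $X$ of color $a$.
\begin{enumerate}
\item[(a)] For every $x\in X$, the neighborhood $N_a(x)$ is large and lies in a block other than $B$.
\item[(b)] The union $Z$ of the blocks in \emph{(a)} has at least $34$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $L(B)=T\cup\{a\}$ with $|T|=3$. All edges inside $X$ have colors in $T$, and $|B\setminus X|\le7$.

Let $y$ be any vertex with no edge of color $a$ to $X$. Its edges to $X\setminus\{y\}$ have colors in $T$. For $j\in T$, the edges inside $N_j(y)\cap X$ have colors in $T\setminus\{j\}$, so this set has at most five vertices. Since $|X\setminus\{y\}|\ge12>5+5$, every color of $T$ joins $y$ to $X$. Hence $L(y)=T\cup\{e_y\}$ for some color $e_y\notin T$.

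For $j\in T$, the neighborhood $N_j(y)$ meets $B$ in at least one and at most $5+7=12$ vertices. By Lemma~\ref{lem:rules}(c), it is not large. The large neighborhood of $y$ must therefore have color $e_y$, and we have shown that
\begin{equation}\label{eq:fourth}
L(y)=T\cup\{e_y\},\qquad N_{e_y}(y)\text{ is large},\qquad N_{e_y}(y)\cap X=\varnothing.
\end{equation}
This applies to every $x\in X$, with $e_x=a$. As $B\setminus X$ is too small to contain $N_a(x)$, we obtain (a).

For (b), let $Y=V\setminus Z$. No vertex of $Y$ has an edge of color $a$ to $X$, so~\eqref{eq:fourth} holds throughout $Y$. Fix $y\in Y$ and put $M=N_{e_y}(y)$. This set lies in one block, so $M\subseteq Y$ or $M\subseteq Z$.

Suppose $M\subseteq Y$. Each palette on $M$ then contains both $T$ and $e_y$, and so equals $T\cup\{e_y\}$. No edge inside $M$ has color $e_y$, so these edges have colors in $T$. The same is true of the edges between $M$ and $X$ and of the edges inside $X$. Thus $M\cup X$ carries a good three-coloring on at least 26 vertices, contrary to~\eqref{eq:small}.

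Hence $M\subseteq Z$, and $Z$ captures a color at every vertex of $Y$. Lemma~\ref{lem:capture} and~\eqref{eq:small} give $|Y|\le16$, so $|Z|\ge34$.
\end{proof}

\begin{lemma}[No small host]\label{lem:nosmall}
Every host has at least $21$ vertices.
\end{lemma}
\begin{proof}
Otherwise, take $B$, $X$, $a$ and $Z$ as in Lemma~\ref{lem:spread}. The set $Z$ is disjoint from $B$, so $34\le|Z|\le51-13=38$. It therefore consists of at least two blocks, and one of them, say $B'$, has at most 19 vertices. By the definition of $Z$, the block $B'$ contains a large neighborhood $X'=N_a(x)$ with $x\in X$.

We apply Lemma~\ref{lem:spread} to $B'$ and $X'$. For every $x'\in X'$, the neighborhood $N_a(x')$ contains $x$, so the block that contains it is $B$. Part (b) now gives $|B|\ge34$, a contradiction.
\end{proof}

\subsection{The two remaining hosts}\label{sec:largehosts}

\begin{proof}[Proof of Proposition~\ref{prop:nodominant}]
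By Lemmas~\ref{lem:twohosts} and~\ref{lem:nosmall} and $3\cdot21>51$, there are exactly two hosts $A$ and $B$, each with at least 21 vertices. Since $|A|>16$, Lemma~\ref{lem:capture} gives a vertex $x\in A$ at which $B$ captures no color. By Lemma~\ref{lem:rules}(a), each neighborhood of $x$ has at most 10 vertices in $B$. As $|B|\ge21$, at least three neighborhoods of $x$ meet $B$. The two palettes are different, so
\[
L(A)=T\cup\{a\},\qquad L(B)=T\cup\{b\},
\]
where $|T|=3$ and $a\ne b$, and every $N_j(x)$ with $j\in T$ meets $B$.

None of these three neighborhoods lies inside $B$, so none is large, by Lemma~\ref{lem:rules}(c). Hence $N_a(x)$ is large. It lies in a host whose palette contains $a$, so $N_a(x)\subseteq A$. Exchanging the roles of $A$ and $B$, we find $y\in B$ with a large neighborhood $N_b(y)\subseteq B$.

The edges inside $N_a(x)$ avoid $a$, those inside $N_b(y)$ avoid $b$, and those between the two sets have colors in $L(A)\cap L(B)=T$. So all edges on $N_a(x)\cup N_b(y)$ have colors in $T$. This set has at least 26 vertices, contrary to~\eqref{eq:small}.
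\end{proof}

\section{The example on 50 vertices}\label{sec:example}
The four-coloring below is Chung's~\cite{Chung}. We describe it in full because we need to know which colors two of its vertices see.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $g$ be a good coloring with colors $\alpha,\beta,\gamma$ on a set $S$ of 16 vertices~\cite{GG}. Our vertex set is $(\mathbb Z_3\times S)\cup\{r,r'\}$, with \emph{layers} $S_i=\{i\}\times S$. The colors are the three elements of $\mathbb Z_3$ and a fourth color $\infty$. We join $r$ and $r'$ to $S_i$ in color $i$, give $rr'$ the color $\infty$, and color the other edges by Table~\ref{tab:chung}.

\begin{table}[htbp]
\centering
\caption{Edge colors on $\mathbb Z_3\times S$.}\label{tab:chung}
\begin{tabular}{@{}lcccc@{}}
\toprule
Edge & $x=y$ & $g(xy)=\alpha$ & $g(xy)=\beta$ & $g(xy)=\gamma$\\
\midrule
$(i,x)(i,y)$ & -- & $i+1$ & $i-1$ & $\infty$\\
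$(i,x)(i+1,y)$ & $i-1$ & $i+1$ & $i$ & $\infty$\\
\bottomrule
\end{tabular}
\end{table}

In color $\infty$, the edge $rr'$ is isolated and every other edge projects to a $\gamma$-edge of $S$. So this color has no triangle. For $j\in\mathbb Z_3$, the edges of color $j$ are:
\begin{enumerate}
\item the edges from $r$ and $r'$ to $S_j$;
\item the edges projecting to $\alpha$-edges that lie inside $S_{j-1}$ or between $S_{j-1}$ and $S_j$;
\item the edges projecting to $\beta$-edges that lie inside $S_{j+1}$ or between $S_j$ and $S_{j+1}$;
\item the matching formed by the edges $(j-1,x)(j+1,x)$.
\end{enumerate}
No triangle of color $j$ contains $r$ or $r'$, since $S_j$ spans no edge of this color. A triangle inside $S_{j-1}\cup S_j$ or $S_j\cup S_{j+1}$ would project to a monochromatic triangle of $g$. Any other triangle contains a matching edge $(j-1,x)(j+1,x)$. Two matching edges cannot meet, so its third vertex is some $(j,y)$. Then $g(xy)$ would be both $\alpha$ and $\beta$. Hence the four-coloring is good.

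We now give $rr'$ a fifth color. The coloring remains good. The vertices $r$ and $r'$ see the new color and the three colors of $\mathbb Z_3$, and all other vertices see only the original four colors.
\end{proof}

\section{Consequences}\label{sec:consequences}
On $K_{60}$, the hypothesis of Theorem~\ref{thm:main} reads $\sum_v s(v)\le240$. It can be relaxed by one, and relaxing it by two is equivalent to lowering~\eqref{eq:sixty}.

\begin{corollary}\label{cor:241}
Every good coloring of $K_{60}$ satisfies $\sum_v s(v)\ge242$. Equality is attained if and only if $K_{59}$ has a good four-coloring.
\end{corollary}
\begin{proof}
Suppose a good coloring has $\sum_v s(v)\le242$. By Lemma~\ref{lem:four}(b), every vertex sees at least four colors, so at least 58 vertices see exactly four. With the colors they see in $K_{60}$ as palettes, these vertices form a $4$-system, which has one block by Lemma~\ref{lem:four}(a). Thus all edges meeting them use the same four colors. By~\eqref{eq:sixty}, some edge has a further color. Both its ends see at least five colors, so the sum is 242 and these two are the only such vertices. Deleting one of them leaves a good four-coloring of $K_{59}$.

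Conversely, given a good four-coloring of $K_{59}$, we duplicate a vertex and join the two copies in a fifth color. The result is a good coloring of $K_{60}$ with $\sum_v s(v)\le242$.
\end{proof}

The next statement restricts any ordinary coloring that would improve Chung's lower bound. It fails for $n=50$, as the color $\infty$ in Section~\ref{sec:example} shows.

\begin{corollary}\label{cor:connected}
In a good four-coloring of $K_n$ with $n\ge51$, every color forms a connected spanning subgraph.
\end{corollary}
\begin{proof}
Suppose no edge of color $i$ leaves some nonempty proper subset $U$ of the vertices. Start with the full palette at every vertex, and replace $i$ by a new color on the edges and in the palettes within $U$. This gives a mixed $4$-system, contrary to Lemma~\ref{lem:four}(a).
\end{proof}

Eliahou~\cite{Eliahou} makes explicit how a bound on $R(3,3,3,3)$ propagates to more colors. By Theorem~\ref{thm:main}, the same calculation now applies to local and mean colorings.

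\begin{corollary}\label{cor:allk}
For every $k\ge4$, we have $\Rmean(k)=\Rloc(k)\le\left(e-\tfrac14\right)k!+1$.
\end{corollary}
\begin{proof}
The equality is Schelp's theorem~\cite{Schelp}. Let $b_k=\sum_{j=0}^k k!/j!-k!/4$, so that $b_4=59$ and $b_k=kb_{k-1}+1$. A $4$-system has at most $b_4$ vertices by Theorem~\ref{thm:main}. The $k$ neighborhoods of a vertex in a $k$-system are $(k-1)$-systems, so by induction a $k$-system has at most $b_k<(e-\frac14)k!$ vertices.
\end{proof}

\section{Dependence on computation}\label{sec:computation}
Theorem~\ref{thm:fifty}, Corollary~\ref{cor:connected} and the equalities in Theorem~\ref{thm:main} use no computation. Their only outside ingredient is the existence of a good three-coloring of $K_{16}$. The number 60 in Theorem~\ref{thm:main}, and with it Corollaries~\ref{cor:241} and~\ref{cor:allk}, relies on~\eqref{eq:sixty}. That bound is Theorem~1.1 of~\cite{Tatarevic}, whose SAT computations we have not repeated.

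\begin{thebibliography}{9}
\bibitem{CT} Y. Caro and Zs. Tuza, On $k$-local and $k$-mean colorings of graphs and hypergraphs, \emph{Quart. J. Math. Oxford} 44 (1993), 385--398.
\bibitem{Chung} F. R. K. Chung, On the Ramsey numbers $N(3,3,\ldots,3;2)$, \emph{Discrete Math.} 5 (1973), 317--321.
\bibitem{Eliahou} S. Eliahou, An adaptive upper bound on the Ramsey numbers $R(3,\ldots,3)$, arXiv:1912.05353 (2019).
\bibitem{FKR} S. E. Fettes, R. L. Kramer and S. P. Radziszowski, An upper bound of 62 on the classical Ramsey number $R(3,3,3,3)$, \emph{Ars Combin.} 72 (2004), 41--63.
\bibitem{GG} R. E. Greenwood and A. M. Gleason, Combinatorial relations and chromatic graphs, \emph{Canad. J. Math.} 7 (1955), 1--7.
\bibitem{GLST} A. Gy\'arf\'as, J. Lehel, R. H. Schelp and Zs. Tuza, Ramsey numbers for local colorings, \emph{Graphs Combin.} 3 (1987), 267--277.
\bibitem{Schelp} R. H. Schelp, Local and mean $k$-Ramsey numbers for complete graphs, \emph{J. Graph Theory} 24 (1997), 201--203.
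\bibitem{Tatarevic} M. Tatarevic, An upper bound of 60 for the Ramsey number $R(3,3,3,3)$, arXiv:2610.36648 (2026).
\bibitem{TT} M. Truszczy\'nski and Zs. Tuza, Linear upper bounds for local Ramsey numbers, \emph{Graphs Combin.} 3 (1987), 67--73.
\end{thebibliography}

\end{document}
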